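\documentclass[a4paper]{article}
\usepackage{latexsym,amssymb,amsfonts,amsmath}
\newtheorem{definition}{Def.}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tup}{\mathsf{Tup}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Nm}{\mathsf{Nm}}
\newcommand{\res}{{\restriction}}
\newcommand{\base}[1]{\underline{#1}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}

\title{The presentation axiom is locally conservative\\ over dependent choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the quotient model over Martin-L\"of's type theory every set is covered by a set on which choice holds. This is Aczel's presentation axiom. We determine its local consequences in classical set theory.

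We prove that every rank initial segment of a countable model of ZF with dependent choice is a rank initial segment of a model of ZF with the presentation axiom. Hence the two theories prove the same sentences of the form ``every $V_\alpha$ satisfies $\varphi$''.

In particular, the presentation axiom is consistent with the Baire property of all sets of reals, with their Lebesgue measurability, and with the axiom of determinacy, under the same hypotheses as dependent choice.
\end{abstract}

\section{Introduction}

In \cite{mai09} Maietti interprets the extensional level of the Minimalist Foundation by quotients of intensional sets. The axiom of choice is not valid at that level, since it would entail excluded middle. She observes that a part of it survives when the quotients are taken over Martin-L\"of's type theory: each quotient is covered by a copy of an intensional set, and choice holds on these copies. She proposes to extend the extensional level with such instances of choice, and asks which extensional theory the quotient model validates.

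That foundation is meant to be shared with classical mathematics. So one would like to know how much of Zermelo's axiom these instances of choice force on a classical reader. Do they give a non-measurable set, an ultrafilter, or a choice function for every family of pairs? We show that for statements of this kind they give exactly what dependent choice gives.

{\bf The presentation axiom.}
A set $P$ is {\it projective} if every $P$-indexed family of nonempty sets has a choice function. The {\it presentation axiom} (for short PAx) says that every set is the image of a projective set \cite{acz78,blass}. It implies the axiom of dependent choice (for short DC). Indeed, if $R$ is a total relation on $X$ and $\pi:P\to X$ is a projective cover, choose $f:P\to P$ with $\pi(p)\,R\,\pi(f(p))$ and iterate it.

{\bf Local conservativity.}
Our main result is the following.

\begin{theorem}\label{main}
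Let $M$ be a countable model of {\rm ZF+DC} and let $\theta$ be an ordinal of $M$. Then there is a model $N$ of {\rm ZF+PAx} with the same ordinals as $M$ and with $V_\theta^N=V_\theta^M$.
\end{theorem}

Call a sentence {\it local} if it is equivalent in ZF to one of the form $\forall\alpha\,(V_\alpha\models\varphi)$. All sentences of higher-order arithmetic are local. So are DC, the axiom of choice, the prime ideal theorem and the Hahn--Banach theorem. By the theorem, ZF+PAx and ZF+DC prove the same local sentences.

{\bf Earlier work.}
The closest work is that of Blass \cite{blass}. He proved that PAx implies the full axiom of choice in the presence of his principle of small violations of choice, which holds in ordinary permutation models and symmetric extensions. Therefore PAx fails in Solovay's model and in $L(\mathbb R)$ under determinacy, and no set-sized symmetric extension of them can restore it. See \cite{rat} for more on PAx. Martin-L\"of \cite{ml06} and Carlstr\"om \cite{car} analysed the gap between intensional and extensional choice in type theory. Krivine \cite{kri} built models of a non-extensional choice principle in which the reals cannot be well-ordered. There choice holds over names, rather than over sets of the extensional universe.

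{\bf The construction.}
We add, for each ordinal $\alpha$, a set $X_\alpha$ of generic elements, called {\it tokens}, together with generic choice functions on it. Finitely many sets of the model always depend on a single piece of data, called a {\it support}. Three things must be arranged.

First, to keep the power set axiom, high levels must add no subsets to low levels. So a support tabulates its generic functions on all the tokens that it can produce from lower tokens. Second, to make $X_\alpha$ projective, a family of supports indexed by $X_\alpha$ must fit into one support. This forces new entries into the tables at all lower levels, and the main work is to control them at limit stages. Third, tokens must be pure sets. So each token owns a generic subset of the lower levels.

Several ideas are borrowed. Adding choice functions in layers goes back to Pincus \cite{pin}. Adding generic subsets of a homogeneous set without changing lower ranks goes back to Monro \cite{mon}; see \cite{kar} for an iteration of class length. Our total tables play the role of the balanced conditions of Larson and Zapletal \cite{lz}. The passage from supports to a model follows sheaf semantics \cite{fou}, and definability from countable sequences is used as in \cite{sol}. The proof of theorem~\ref{main} assumes only basic facts on forcing and ordinal definability.

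{\bf Summary.} The paper proceeds as follows:
\begin{list}{-}{}
\item In section~\ref{ground} we replace $M$ by a model of ZFC with a homogeneous set. The forcing is given in the appendix.
\item In sections~\ref{supports} and~\ref{choice} we define the supports and prove that families of supports can be chosen.
\item In section~\ref{model} we build $N$ and draw the consequences.
\end{list}

\section{The ground model}\label{ground}

Suppose that sets $A,Z$ are given in a model of ZFC. We say that $x$ is {\it definable from $y$} if it is ordinal definable from $A,Z,y$. The sets definable from $y$ have a canonical well-order, and ``least'' refers to it. For $I\subseteq Z$ put $\Par(I)=(A\cup I)^\omega$. A set is {\it $I$-definable} if it is definable from some $p\in\Par(I)$.

\begin{prop}\label{prep}
For $M,\theta$ as in theorem~\ref{main} there are a countable model $V$ of {\rm ZFC} with the same ordinals, and $A,Z\in V$, such that in $V$:
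\begin{list}{}{}
\item[\rm(G1)] $A$ is transitive, $\omega\subseteq A$ and $V^M_{\theta+1}\in A$. The set $Z$ is an uncountable set of subsets of $A$, disjoint from $A$.
\item[\rm(G2)] Every $\omega$-sequence of ordinals is $\emptyset$-definable.
\item[\rm(G3)] Every $Z$-definable subset of $V_\theta^M$ belongs to $V^M_{\theta+1}$.
\item[\rm(G4)] If $I,C\subseteq Z$ are countable, then every nonempty $I$-definable set of countable subsets of $Z$ has a member $K$ with $K\cap C\subseteq I$.
\end{list}
\end{prop}

The proof is in appendix~\ref{app}. From now on we work in $V$. By (G2), {\it a countable sequence of $I$-definable sets is $I$-definable}.

\section{The supports}\label{supports}

\subsection{Sites and sorts}

Let $\C_0$ be the poset of countable subsets of $Z$. Each category $\C_h$ below is small, is definable without parameters, has an initial object, and comes with a functor $b\mapsto\base b$ to $\C_0$. We call $\base b$ the {\it base} of $b$ and write ``$b$-definable'' for ``$\base b$-definable''. Every arrow into $b$, together with its domain, is required to be $b$-definable. An {\it extension} of $r$ is an arrow out of $r$, usually named by its codomain. Common extensions of two extensions of $r$ are understood to commute over $r$.

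\begin{definition}\rm
Such a category is a {\it site} if its arrows are monic and any two extensions $t,t'$ of an object $r$ with $\base t\cap\base{t'}=\base r$ have a common extension.
\end{definition}

\begin{definition}\rm
A {\it sort over $r$} is an $r$-definable functor $F$ from the extensions of $r$ to sets, with injective transition functions, such that each element of $F(b)$ is $b$-definable. We keep the same name for an element and its images.

A {\it subsort} of $F$ is an $r$-definable subfunctor $F'$ that is {\it invariant}: for $b\to c$ and $x\in F(b)$ we have $x\in F'(b)$ iff $x\in F'(c)$. A {\it map} is an $r$-definable natural transformation. An {\it embedding} is an isomorphism onto a subsort. All these restrict to any extension of $r$.
\end{definition}

\begin{lemma}\label{gen}
In a site the following hold.
\begin{list}{}{}
\item[\rm(a)] Given an extension $c$ of $r$ and a nonempty $r$-definable set of extensions of $r$, some member $t$ has $\base t\cap\base c=\base r$, and so has a common extension with $c$.
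\item[\rm(b)] Two subsorts, or two maps, over $r$ that agree over some extension of $r$ are equal.
\item[\rm(c)] If $Y$ is a subsort of $F\times G$, then the $x\in F(b)$ such that $(x,y)\in Y(c)$ for some extension $c$ of $b$ and some $y$ form a subsort $\exists Y$ of $F$.
\end{list}
\end{lemma}
\pf
Part (a) is (G4). For (b), apply (a) to the set of extensions over which the two agree. For (c), apply it to the $b$-definable set of extensions of $b$ containing a witness.
\epf

\subsection{The definition of supports}

We define a category $\C_h$ of {\it supports of height $h$} for each $h$ in the sequence
$$0<1^-<1<2^-<2<\dots<\omega^-<\omega<(\omega+1)^-<\dots$$
together with restriction functors $s\mapsto s\res h$. A support of height $\alpha$ has tokens at the levels $\beta\le\alpha$ and systems at the levels $\beta<\alpha$. At height $\alpha^-$ the tokens of level $\alpha$ are still missing.

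This section and the next form one induction on the height. At height $h$ we define $\C_h$ and prove lemma~\ref{lift}, lemma~\ref{union} and theorem~\ref{fam}, which shows that $\C_h$ is a site. At height $\alpha$ we then prove the statements about tables of level $\alpha$, ending with lemma~\ref{compl}.

At each level $\alpha$ there will be a sort $X_\alpha$ of tokens. Each support $s$ determines a subsort $I^s_\alpha$ of $X_\alpha$ over $s$, the {\it tokens of $s$}, with $I^s_\alpha(s)=X_\alpha(s)$. Let $\Tup_{<\alpha}$ and $\Tup_{\le\alpha}$ be the sorts of finite tuples of tokens of the indicated levels. The level of a tuple is the largest level of an entry, and the empty tuple has level $-1$. Each token in $I^s_\alpha$ has an {\it argument} in $\Tup_{<\alpha}$. One should think of $s$ as producing the token from its argument.

At height $0$ we put $X_0(b)=b$. The subsort $I^s_0$ is constantly $s$, and all arguments are empty.

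\medskip
{\bf Tables.}
Suppose that $\C_\alpha$ is defined. The sort of {\it values} is
$$\Val_\alpha(b)=\{*,0,1\}\ \sqcup\ \bigl((\alpha+1)\times\Par(\base b)\times\{\mbox{arrows of $\C_\alpha$ into $b$}\}\bigr).$$
A {\it cell} is a pair $(i,\bar x)$ of an ordinal $i$, its {\it symbol}, and a tuple $\bar x\in\Tup_{\le\alpha}$. Let $\Tup[b]$ be the subsort over $b$ of those tuples whose entries of level $\alpha$ lie in $I^b_\alpha$. The lower entries are unrestricted.

A {\it partial table} of length $\nu$ on $b$ is a map over $b$ from a subsort of $\nu\times\Tup[b]$ to $\Val_\alpha$. It is a {\it table} if it is total. A partial table on $b$ restricts to a partial table on any extension $c$ of $b$, and we say that a partial table on $c$ {\it extends} it if it contains this restriction. Any partial table can be made total by filling it with $*$.

\begin{definition}[system]\label{system}\rm
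A {\it system} of length $\nu$ over $a\in\C_\alpha$ is an $a$-definable sequence $(Y_i,n_i)_{i<\nu}$ as follows.

For a table $T$ of length $i$ on an extension $b$ of $a$, and $\bar x\in\Tup_{\le\alpha}(b)$, the set $Y_i(T,\bar x)\subseteq\Val_\alpha(b)$ consists of the {\it allowed} values of the cell $e=(i,\bar x)$. Being allowed is invariant under extension of $T$. We write $Y(T,e)$ for this set, also when $T$ is longer than $i$. If $*$ is allowed, then no other value is, and the cell is {\it idle}. Otherwise it is {\it active}.

A partial table is {\it sound} if its values are allowed in every table extending it. A sound table is {\it valid}. We require:
\begin{list}{}{}
\item[(S1)] If $T$ is valid of length $i$, each cell $(i,\bar x)$ has an allowed value in some valid extension of $T$ of length $i$.
\item[(S2)] For valid $T$, an active cell $(i,\bar x)$ has a {\it number} $n_i(T\res i,\bar x)\in\omega$, invariant under valid extension. Distinct active cells with the same tuple have distinct numbers.
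\end{list}
\end{definition}

Let $\mu_\alpha$ be the least infinite cardinal bounding $|\alpha|$, $|\Par(Z)|$ and the number of arrows of each $\C_\beta$ with $\beta\le\alpha$. Put $\lambda_\alpha=2^{\mu_\alpha}$.

\begin{lemma}\label{count}
A system of level $\alpha$, of any length, has at most $\lambda_\alpha$ valid tables.
\end{lemma}
\pf
Fix $b$. By (S2), a valid table on $b$ has a value other than $*$ at no more than $\mu_\alpha$ symbols. Whether $i$ is such a symbol is determined by the part of the table below $i$. So the table is determined by the sequence of its restrictions to these symbols. This sequence has length less than $\mu_\alpha^+$, and each term has at most $2^{\mu_\alpha}$ possibilities.
\epf

\begin{definition}[height $(\alpha+1)^-$]\rm
A support of height $(\alpha+1)^-$ consists of $a\in\C_\alpha$, a system over $a$ of length $\nu<\lambda_\alpha^+$, and a valid table $T$ on $a$. An arrow to $(a',\nu',T')$ is an arrow $a\to a'$ with an embedding $\iota:\nu\times\Tup_{\le\alpha}\to\nu'\times\Tup_{\le\alpha}$ over $a'$ such that:
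\begin{list}{}{}
\item[(A1)] $e$ and $\iota(e)$ have the same entries of level $\alpha$ outside $I^{a'}_\alpha$;
\item[(A2)] $T'\circ\iota$ is valid and extends $T$;
\item[(A3)] $Y'(U,\iota(e))=Y(U\circ\iota,e)$ for every table $U$ extending $T'$ and every cell $e$ whose tuple is not in $\Tup[a']$.
\end{list}
\end{definition}
We write $T_s$ for the table of a support $s$ at the level under discussion. Arrows compose by corollary~\ref{slim}(c) below.

\begin{definition}[height $\delta^-$]\rm
For limit $\delta$, the objects and arrows of $\C_{\delta^-}$ are the coherent sequences of objects and arrows of lower heights, subject to the definability requirement above and to the numbering requirement below.
\end{definition}

{\bf Lines.}
Let $\alpha>0$ and $c\in\C_{\alpha^-}$. A {\it family of coins} of level $\beta<\alpha$ is a map $\ell$ over $c\res\beta$ from $X_\beta$ to the cells of $c$ at level $\beta$, with the following property. If $x\notin I^c_\beta$, then $x$ is an entry of $\ell(x)$, and $Y(U,\ell(x))=\{0,1\}$ for every table $U$ extending $T_c$.

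We say {\it eventually} for ``at all levels in some nonempty final segment of $\alpha$''. For successor $\alpha$ this means ``at the preceding level''. A {\it line} is a $c$-definable sequence of families of coins, one for each level in such a segment, two sequences being identified if they eventually agree. By (A1), (A3) and lemma~\ref{gen}(b), lines form a sort on $\C_{\alpha^-}$.

\begin{definition}[height $\alpha$]\rm
A support $s$ of height $\alpha>0$ consists of $s^-\in\C_{\alpha^-}$, a subsort $J^s$ of $\omega\times\Tup_{<\alpha}$ over $s^-$, and a map from $J^s$ to lines, such that:
\begin{list}{}{}
\item[(B1)] each of these lines eventually consists of cells coming from $s^-$;
\item[(B2)] the lines of distinct elements are eventually disjoint.
\end{list}
An arrow $s\to t$ is an arrow $s^-\to t^-$ with an embedding $J^s\to J^t$ that preserves lines, such that:
\begin{list}{}{}
\item[(B3)] the line of an element of $J^t$ outside the image of $J^s$ eventually avoids the cells coming from $s^-$.
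\end{list}
We put $X_\alpha(t)=J^t(t^-)$ and let $I^s_\alpha(t)$ be the image of $J^s(t^-)$. The argument of $(n,\bar x)\in J^s$ is $\bar x$.
\end{definition}
Arrows need not preserve arguments. Since $J^s$ is a subsort, a token of $s$ is present in every extension of $s$ in which its argument is present.

\medskip
{\bf Numberings.}
A {\it numbering} of $s$ is an $s$-definable family of maps to $\omega$, one on the tokens of $s$ at each level, such that distinct tokens with the same argument have distinct numbers, even when their levels differ. {\it Every support is required to have a numbering.} When a support is an input or an output of a construction, a numbering is understood to come with it.

\subsection{High levels add no subsorts to low levels}

An {\it $\alpha$-state} of a support $s$ of height $>\alpha$ is a valid table $(b,T)$ of its system of level $\alpha$ that extends $T_s$. By (A2), each extension $c$ of $s$ gives the state $(c\res\alpha,T_c\circ\iota)$.

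\begin{lemma}\label{lift}
Each $\alpha$-state $(b,T)$ determines, functorially, an extension $s[b,T]$ of $s$ whose restriction to height $\alpha$ is $b$ and which has no new tokens above level $\alpha$. Every extension $s\to c$ factors through $s[c\res\alpha,T_c\circ\iota]$.
\end{lemma}
\pf
Take $b$, the system of $s$ at level $\alpha$, and the table $T$. Above this, restrict the data of $s$ along the arrow built so far. The higher tables remain total because no higher tokens are added, and they remain sound. Numberings of $b$ and of $s$ combine into a numbering.

The arrow to $c$ is the identity at height $\alpha$, and above it has the same embeddings as $s\to c$. Conditions (A1)--(A3) and (B3) for it are those for $s\to c$.
\epf

For $b\in\C_\alpha$ and $\bar x\in\Tup[b]$, the {\it unfolding} $\bar x^\downarrow\in\Tup_{<\alpha}$ is obtained by replacing each entry of level $\alpha$ by its argument in $b$. The tuple $\bar x$ is determined by $\bar x^\downarrow$ and an integer, its {\it pattern}.

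\begin{cor}\label{slim}
\begin{list}{}{}
\item[\rm(a)] A subsort of $\Tup_{\le\alpha}$ over a support $s$ of height $>\alpha$ depends only on the $\alpha$-state. So it comes from a subsort over $s\res(\alpha+1)^-$. The same holds for maps from such subsorts to $\omega$.
\item[\rm(b)] Let $T$ be a table on $b\in\C_\alpha$ and let $e$ be a cell in its domain, at some extension $c$. Whether $e$ is active, whether $T(e)$ is allowed, and (for valid tables) the number of $e$, do not depend on how $T$ is extended to a table on $c$.
\item[\rm(c)] For an arrow of height $(\alpha+1)^-$, if $U$ is valid and extends the table of the codomain, then $U\circ\iota$ is valid.
\end{list}
\end{cor}
\pf
Part (a) is immediate from the lemma. For (b), apply the lemma at the level of the unfolded tuple of $e$. It factors $b\to c$ through some $c_0$ that contains the tuple of $e$ and has no new tokens of level $\alpha$. (If the unfolding is empty, take $c_0=b$.) Then $T$ is a table on $c_0$, and invariance applies.

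For (c), by (b) it suffices to check each cell in one extension of $U\circ\iota$, and we use one pulled back from an extension of $U$. Then (A2) handles the tuples in $\Tup[a']$ and (A3) the others.
\epf

\section{The choice of supports}\label{choice}

\subsection{Unions of chains}

We shall form unions of very long chains. To obtain supports, we must know that each tuple is affected by only countably many steps.

\begin{definition}\rm
Let $D$ be a subsort of tuples over $r$. The {\it closure} of a tuple $\bar x$ is the least set of tokens that contains its entries, and contains a token of $r$ whenever it contains the entries of its argument. We say that $\bar x$ {\it reaches} $D$ if some tuple in $D$ has all its entries in this closure.

An arrow $r\to u$ is an {\it end extension} if it preserves arguments and, at each level, the symbols of $r$ form an initial segment of those of $u$, with the same $Y_i$ and with $\iota$ the inclusion. It {\it lies over $D$} if moreover:
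\begin{list}{}{}
\item[(O1)] the argument of each new token reaches $D$;
\item[(O2)] if a cell with a new symbol is active in a valid table, then the part of that table on the old symbols is a state of $r$, in which the tuple of the cell reaches $D$;
\item[(O3)] if there are new symbols at level $\beta$, then some tuple of level $\le\beta$, in some extension, reaches $D$.
\end{list}
\end{definition}

If $r\to u$ lies over $D$, then reaching $D$ means the same for $u$ as for $r$. To see this, consider the first new token to enter a closure and apply (O1). Consequently, if $u\to u'$ lies over $D'$ and every tuple in $D'$ reaches $D$, then $r\to u'$ lies over $D$. Also, if the empty tuple does not reach $D$, then $\base u=\base r$.

\begin{lemma}\label{union}
Let $(u_\xi)_{\xi<\eta}$ be a chain of supports of nondecreasing heights $h_\xi$, where $\eta$ is a limit and unions are taken at limits below $\eta$. Assume that:
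\begin{list}{-}{}
\item $u_\xi\to u_{\xi+1}\res h_\xi$ lies over $D_\xi$;
\item there are maps $m_\xi:D_\xi\to\omega$, no two of which agree on any tuple;
\item the {\em original} tokens, namely those present when their level first appears, have a common numbering;
\item these data, up to $u_\xi,D_\xi,m_\xi$, are $u_\xi$-definable.
\end{list}
Then the empty tuple reaches $D_\xi$ for only countably many $\xi$, and $K=\bigcup_\xi\base{u_\xi}$ is countable. If all the data together are $K$-definable, then the levelwise union is a support. It is definable from the data and end extends each $u_\xi$ at height $h_\xi$.
\end{lemma}
\pf
A numbering gives partial operations $k_n$, where $k_n(\bar x)$ is the token with number $n$ and argument $\bar x$. A tuple $\bar x$ reaches $D$ iff $\tau(\bar x)\in D$ for some finite list $\tau$ of terms in these operations. Fix an enumeration of these lists.

We renumber the chain by recursion. An original token with number $n$ gets $\langle0,n\rangle$. A token added at step $\xi$, with argument $\bar x$ and with number $n$ in $u_{\xi+1}$, gets
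$$\langle\,1,\ \tau,\ m_\xi(\tau(\bar x)),\ n\,\rangle ,$$
where $\tau$ is least such that $\tau(\bar x)\in D_\xi$ in the numbering already built on $u_\xi$. Such a $\tau$ exists by (O1), and by corollary~\ref{slim}(a) the new number is a map at the level of the token. We renumber active cells in the same way, using (O2).

Suppose that two added tokens, or two added active cells, have the same tuple $\bar x$ and the same new number, and come from steps $\xi$ and $\zeta$. Evaluating in the later support, $m_\xi$ and $m_\zeta$ agree on $\tau(\bar x)$. So $\xi=\zeta$, and then the component $n$ shows that they are equal. In the same way, a step $\xi$ such that the empty tuple reaches $D_\xi$ is determined by a pair $(\tau,m)$. Only these steps enlarge the base. This proves the first claim.

Now form the union by induction on the level. For tokens, the new numbering presents the union as a subsort of $\omega\times\Tup_{<\beta}$. Each instance of (B1)--(B3) concerns at most two tokens, and so holds at some stage. For systems, each $Y_i$, and each instance of (S1), comes from some stage, and (S2) has just been proved. The union of the tables is total and sound, because a cell has finitely many entries.

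It remains to bound the length of the union system at level $\beta$. Suppose step $\xi$ adds symbols there. By (O3), some $\beta$-state of $u_\xi$ contains a tuple $\bar x$ reaching $D_\xi$. By corollary~\ref{tables} and lemma~\ref{compl} at level $\beta$, we may take this state to be part of a valid table $(b,T)$ of the union system that extends the union table. Then $\xi$ is determined by $(b,T,\bar x)$ and a pair $(\tau,m)$. By lemma~\ref{count} there are at most $\lambda_\beta$ such steps. Hence the length is less than $\lambda_\beta^+$.
\epf

\begin{remark}\label{rec}\rm {\bf Recursions.}
Our chains are built by recursion, and each step has this property: {\it if the empty tuple does not reach $D_\xi$, then the step has an outcome definable from its input}. At every step we take the least outcome definable from the input if there is one, and an arbitrary outcome otherwise.

By the first claim of the lemma, only countably many arbitrary choices precede a limit stage. The chain is definable from the initial data and the list of these choices with their positions. This list is $K$-definable. So the second claim applies and the recursion continues. If no arbitrary choice is made, the whole chain is definable from the initial data.
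\end{remark}

\subsection{Families of supports and completion of tables}

\begin{definition}\rm
Let $r$ have height $\alpha$ or $\alpha^-$. A {\it problem} over $r$ is an $r$-definable sequence $(D_n,\W_n)_{n<\omega}$ such that:
\begin{list}{-}{}
\item $D_n$ is a subsort of $\Tup_{<\alpha}$ whose tuples have a fixed length;
\item $\W_n$ is a set of triples $(w,d_w,z)$, where $w$ extends $r$, $d_w\in D_n(w)$ and $z$ is $w$-definable;
\item for each $d\in D_n(c)$ there are a triple in $\W_n$ and a common extension of $c$ and $w$ in which $d=d_w$.
\end{list}
A {\it solution} is an extension $u$ of $r$ with a $u$-definable assignment, natural in the extensions $c$ of $u$. It gives, for each $n$ and $d\in D_n(c)$, a triple in $\W_n$ and an arrow $\sigma_{n,d}:w\to c$ over $r$ with $\sigma_{n,d}(d_w)=d$.
\end{definition}

\begin{theorem}\label{fam}
Every problem has a solution lying over $D=\bigcup_nD_n$. It can be taken definable from the input if the empty tuple does not reach $D$. Moreover:
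\begin{list}{}{}
\item[\rm(i)] For those $n$ such that $D_n$ consists of the empty tuple, the triples may be prescribed, provided that their bases pairwise meet in $\base r$.
\item[\rm(ii)] At height $\alpha$, the sorts $\sigma_{n,d}(I^w_\alpha\setminus I^r_\alpha)$ are pairwise disjoint and consist of new tokens of $u$. The argument of such a token begins with $d$.
\end{list}
\end{theorem}

\begin{cor}\label{tables}
Each $\C_h$ is a site. Moreover, given a table $U$ extending $(b,T)$ and a nonempty $b$-definable set of tables extending $(b,T)$, some member is compatible with $U$: their union is a partial table on a common extension.
\end{cor}
\pf
Apply the theorem with two prescribed triples, taking all extensions of $r$ in $\W_0$ and $\W_1$. Arrows are monic by induction, using lemma~\ref{gen}(b). For tables, choose the member by (G4). By (ii), the two domains meet only in the domain of $T$.
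\epf

\begin{lemma}\label{compl}
Let $P$ be a sound partial table on $b\in\C_\alpha$ for a system of any length. Let $E$ be the subsort of unfoldings of those tuples in $\Tup[b]$ that occur in a cell outside the domain of $P$. Then $P$ extends to a valid table on an extension of $b$ lying over $E$. The result can be taken definable from the input if the empty tuple does not reach $E$.
\end{lemma}

The proof of the theorem uses the lemma only at levels below $\alpha$. The proof of the lemma uses the theorem at height $\alpha$.
\medskip

\noindent{\bf Proof of theorem~\ref{fam}.}
We regard a numbering of $w$ as part of $z$. If the triples in (i) are not given, choose them one after another by (G4).

By recursion on $h$ we build an end extension $u_h$ of $r\res h$ lying over $D$. Here reaching $D$ is computed in $r$, which makes sense at height $h$ by corollary~\ref{slim}(a). We also build the assignment of triples, and of arrows $\sigma_{n,d}$ from $w\res h$, for those $d$ that are empty or whose level carries a system at height $h$.

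\medskip
{\it Height $0$.} Let $u_0$ be the union of $\base r$ and the bases of the prescribed triples.

\medskip
{\it From $\beta$ to $(\beta+1)^-$: the system.} Write $u=u_\beta$. The new system begins with the symbols and the $Y_i$ of $r$. If $D$ has tuples of level $\le\beta$, we append symbols $e_n$ for $n<\omega$, and then symbols $(n,f)$ for $n<\omega$, $f<\nu^*$, in lexicographic order. The ordinal $\nu^*$ is fixed below. For an extension $w$ of $r$, write $\iota_w$ for its embedding of the cells of $r$.

Let $T$ be a table on an extension $c$ of $u$, and let $d$ have level $\beta$. A value $(0,p,y)$ is a {\it candidate} for $(n,d)$ if there is a triple $(w,d_w,z)\in\W_n$, definable from $p$, such that:
\begin{list}{-}{}
\item $y:w\res\beta\to c$ is an arrow over $r\res\beta$ with $y(d_w)=d$;
\item along $y$, the table $T$ extends $T_w\circ\iota_w$.
\end{list}
The candidate {\it selects} the least such triple, together with $y$. The cell $(e_n,d)$ allows exactly the candidates, provided that there is one in some extension of $T$. All other cells with symbol $e_n$ are idle. These conditions are invariant by lemma~\ref{gen}(b) and corollary~\ref{tables}.

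For $d\in D_n$ of level $<\beta$, the selected triple and the arrow $y=\sigma_{n,d}$ are those already assigned. A triple selected at level $\beta$ is determined by $n$, $p$, the arrow $r\res\beta\to w\res\beta$, $d_w$ and $T_w\circ\iota_w$. So by lemma~\ref{count} at most $\lambda_\beta$ triples can be selected at levels $\le\beta$. Let $\nu^*<\lambda_\beta^+$ be the supremum of the lengths of their systems of level $\beta$.

Call $(n,d)$ {\it live} in $T$ if a triple and an arrow $y$ are selected for it, either earlier or by the value $T(e_n,d)$, and $T$ extends $T_w\circ\iota_w$ along $y$. For live $(n,d)$ define an embedding $\kappa$ of the cells of $w$ by
$$\kappa(\iota_w(e))=e,\qquad\qquad \kappa(f,\bar x)=((n,f),\,d^\frown\bar x)\quad\mbox{for $(f,\bar x)$ outside the image of $\iota_w$}.$$
For $e$ outside the image of $\iota_w$, the cell $\kappa(e)$ allows only $T_w(e)$ if $e$ is in the domain of $T_w$, and allows the values in $Y^w(T\circ\kappa,e)$ otherwise. All other cells with symbols $(n,f)$ are idle.

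\medskip
{\it Verification of} (S1) {\it and} (S2). We first observe:
\begin{quote}
$(*)$ If $T$ is valid below $(n,f)$ and $(n,d)$ is live, then $T\circ\kappa$ is valid for $w$ below $f$.
\end{quote}
Indeed, $T\circ\kappa$ extends $T_w$ below $f$, so its values on the domain of $T_w$ are allowed. The other cells outside the image of $\iota_w$ are handled by definition. For the remaining cells, extend $T\circ\kappa$ to a table $U$ of full length that extends $T_w$ and such that $U\circ\iota_w$ is the part of $T$ on the symbols of $r$. Then use (A3) for $r\to w$.

Number an active cell of $r$ by $\langle0,k\rangle$, where $k$ is its number in $r$. Number $(e_n,d)$ by $\langle1,n\rangle$. Number any other active cell $\kappa(e)$ by $\langle2,n,k\rangle$, where $k$ is the number of $e$ in $w$, which exists by $(*)$. This gives (S2).

We prove (S1) by induction on the symbol, so that lemma~\ref{compl} applies to the system below that symbol. Let $T$ be valid below it. If $(e_n,d)$ is active, take a candidate in an extension of $T$. The union of $T$ and $T_w\circ\iota_w$ is sound. Complete it; the candidate is allowed in the result.

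Next consider $\kappa(e)$, where $e=(f,\bar x)$ is not in the domain of $T_w$. By $(*)$ and (S1) for $w$, the table $T\circ\kappa$ has a valid extension $T'$ of length $f$ in which $e$ has an allowed value. Transport $T'$ along $\kappa$ and unite it with $T$. The result is sound, by definition for the new symbols and by (A3), as above, for the symbols of $r$. Complete it. The remaining cases of (S1) are trivial.

If a new cell is active in a valid table, then its tuple begins with some $d$ such that, in a valid extension, the table extends $T_w\circ\iota_w$ and $d=y(d_w)$. So the table gives a state of $r$, and $d\in D_n$ in that state. This is (O2). Condition (O3) holds by construction.

\medskip
{\it From $\beta$ to $(\beta+1)^-$: the table.} Let $P$ be the partial table on $u$ consisting of:
\begin{list}{-}{}
\item the table $T_r$;
\item for each $d\in D_n$ of level $<\beta$, the table $T_w$ transported along $\sigma_{n,d}$ and $\kappa$;
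\item the value $*$ at each remaining cell with symbol $e_n$ or $(n,f)$ whose tuple is in $\Tup[r\res\beta]$ and does not begin with a $d\in D_n$ of level $\beta$.
\end{list}
The last condition is decided by $T_r$, by the argument of corollary~\ref{slim}(b). By (ii) at height $\beta$, the pieces agree where they overlap and their domains form a subsort. The partial table $P$ is sound: the tables $T_w\circ\iota_w$ are valid, the other transported values are prescribed, and the cells of the last clause are idle.

The tuple of a cell missing from $P$ either contains a new token of level $\beta$, or begins with a $d\in D_n$ of level $\beta$. In both cases its unfolding reaches $D$, and also reaches $I^u_\beta$, viewed as a subsort of one-element tuples. So lemma~\ref{compl} gives a valid table on an extension of $u$ that lies over $D$ and over $I^u_\beta$. This defines $u_{(\beta+1)^-}$.

Let $c$ extend $u_{(\beta+1)^-}$ with embedding $\iota$, and let $d\in D_n(c)$ have level $\le\beta$. Then $(n,d)$ is live in the valid table $T_c\circ\iota$. For lower $d$ this holds by the choice of $P$. For $d$ of level $\beta$, the last clause in the definition of a problem, applied to the extension of $r$ given by lemma~\ref{lift}, shows that $(e_n,d)$ is active. So its value is a candidate.

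Put $\sigma_{n,d}=(y,\iota\circ\kappa)$. Condition (A1) holds because the entries of $d$ are tokens of $c$. Condition (A2) follows from $(*)$. Condition (A3) holds by the definition of the system and by (A3) for $r\to w$. The assignment is natural because selection is invariant.

\medskip
{\it From $\beta^-$ to $\beta$.} The tokens of level $\beta$ are those of $r$, together with the triples $(n,d,x)$ where $d\in D_n$ has level $<\beta$ and $x\in J^w\setminus J^r$, evaluated along $\sigma_{n,d}$. If $x$ has argument $\bar x$ and number $k$ in $w$, then $(n,d,x)$ has argument $d^\frown\bar x$ and number $\langle1,n,k\rangle$, and its line is that of $x$. A token of $r$ with number $k$ gets $\langle0,k\rangle$. We number the tokens of $u_0$ by the same rule. This numbering is injective across all levels.

By (B1) for $w$ and (B3) for $r\to w$, the line of $(n,d,x)$ eventually consists of cells of the form $((n,f),d^\frown\bar y)$. These are not cells of $r$, and they are different for different pairs $(n,d)$. Together with (B2) for $w$, this gives (B1), (B2), and (B3) for $r\res\beta\to u_\beta$.

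Extend $\sigma_{n,d}$ by $x\mapsto(n,d,x)$. To check (B3) for it, consider a token of $c$ outside its image. Either it is new over $u_\beta$, and then its line eventually avoids all cells of $u_\beta$. Or it is some $(n',d',x')$ with $(n',d')\ne(n,d)$. In both cases its line eventually avoids the cells of $w$. Property (ii) is clear.

\medskip
{\it Limits.} Apply lemma~\ref{union} and remark~\ref{rec}. The step at $\beta$ lies over $I^{u_\beta}_\beta$. These subsorts are pairwise disjoint, so we may take $m=0$. The common numbering of the original tokens was given above. The arrows $\sigma_{n,d}$ cohere and give arrows at the limit.

If the empty tuple does not reach $D$, then nothing is chosen at height $0$ and every completion is definable from its input. So the whole solution is definable from the input.
\epf

\noindent{\bf Proof of lemma~\ref{compl}.}
We use induction on the length $\nu$ of the system. We build a chain $(b_i)_{i\le\nu}$ with $b_0=b$, and increasing valid tables $T_i$ of length $i$ on $b_i$ that extend $P\res i$.

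Given $(b_i,T_i)$, let $D_i$ be the subsort of those $\bar x\in\Tup[b_i]$ such that $(i,\bar x)$ is active, and let $m_i(\bar x)$ be the number of this cell. These are well defined by corollary~\ref{slim}(b). We fill the cells with symbol $i$ in $\omega$ rounds. A round starts from a valid table $T$ of length $i$ on some $c$, together with allowed values for some cells with symbol $i$. The first round starts from $T_i$ and the values given by $P$.

Give the value $*$ to the unfilled idle cells. For the unfilled active cells, form a problem over $c$. Its $n$-th subsort consists of the unfoldings of their tuples with pattern $n$. Its triples are all $(w,\bar x^\downarrow,(T',v))$ such that $T'$ is a valid table of length $i$ on $w$ extending $T$, and $v\in Y_i(T',\bar x)$. This is a problem: apply (S1) on the support $c_0$ in the proof of corollary~\ref{slim}(b), and then lemma~\ref{gen}(a).

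Take a solution by theorem~\ref{fam}, and give the cell $(i,\bar x)$ the value $\sigma(v)$, where $\sigma$ is the arrow assigned to its pattern and unfolding. By (ii), the table $T$ and the transported tables $T'$ unite into a partial table of length $i$, which is sound. Complete it by the induction hypothesis. The new values are allowed in the result, by invariance. This ends the round.

In the first round, the tuples of the problem are unfoldings of tuples in $D_i$. Every other cell treated in these rounds contains a token of level $\alpha$ added after $b_i$, so its unfolding contains the argument of that token. By induction, all rounds lie over $D_i$. Let $(b_{i+1},T_{i+1})$ be their union, given by lemma~\ref{union} with the index of the round as $m$. The table $T_{i+1}$ is total and valid. At limits $i$ use lemma~\ref{union} with the maps $m_i$, which never agree by (S2).

Finally, every cell treated in the whole construction either was missing from $P$ or contains an added token. So, by the same induction, every step lies over $E$. All steps are applications of theorem~\ref{fam} or of the induction hypothesis. Hence they have definable outcomes whenever the empty tuple does not reach $D_i$, or does not reach $E$. This is what remark~\ref{rec} and the last claim require.
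\epf

\section{The model}\label{model}

Regard a support as one of any greater height, by adding empty systems and no tokens. Let $\C$ be the resulting class category. For $c\in\C$ there is a natural arrow $c\res\alpha\to c$. It satisfies (B3) because a line of level $>\alpha$ eventually lies at levels $\ge\alpha$. A sort $F$ on $\C_\alpha$ extends to $\C$ by $F(c)=F(c\res\alpha)$.

A subsort over $s$ in $\C$ is a class defined by a formula with $s$-definable parameters. Lemma~\ref{gen} still holds, as we may pass to the members of least rank of a nonempty class. By that lemma and the arrows $c\res\alpha\to c$, the operation $\exists$ gives the same result in $\C_\alpha$ as in $\C$.

\begin{lemma}\label{fresh}
Every $b\in\C_\alpha$ has an extension containing a token of level $\alpha$ outside $I^b_\alpha$.
\end{lemma}
\pf
For $\alpha=0$ this holds since $Z$ is uncountable. For $\alpha>0$ consider the following support with empty base and no tokens below $\alpha$. At each level $\beta<\alpha$ it has one symbol. The cells $(0,\langle x\rangle)$ with $x\in X_\beta$ allow $0$ and $1$, and all other cells are idle. It has one token of level $\alpha$, whose line consists of these cells. Amalgamate it with $b$ over the initial object and use theorem~\ref{fam}(ii).
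\epf

Let $g_\alpha$ be the support with no tokens and a single symbol, at level $\alpha$, such that the cells $(0,\langle x\rangle)$ with $x\in X_\alpha$ allow every value except $*$, and all other cells are idle.

\begin{lemma}\label{cover}
Let $F$ be a sort on some $\C_\gamma$, over the initial object. For all large enough $\alpha$:
\begin{list}{}{}
\item[\rm(a)] Over $g_\alpha$ there is a map $\pi$ from a subsort of $X_\alpha$ to $F$ such that every element of $F$ is a value of $\pi$ in some extension.
\item[\rm(b)] Every subsort of $F$ over an extension $s$ of $g_\alpha$ comes from a subsort over $s\res(\alpha+1)$ in $\C_{\alpha+1}$.
\end{list}
\end{lemma}
\pf
Take $\alpha\ge\gamma$ with $\alpha\ge|F(w)|^+$ for all $w$. Suppose that the cell $(0,\langle x\rangle)$ has value $(\eta,p,y)$, where $y$ has domain $w$. Let $\pi(x)$ be the image under $y$ of the $\eta$-th element of $F(w)$ definable from $p$, if there is one.

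Every element of $F(c)$ is described in this way by a value with $w=c\res\alpha$. Take a new token $x$ by lemma~\ref{fresh} and give this value to its cell. Together with $T_c$ this is a sound partial table. Complete it and apply lemma~\ref{lift}. This proves (a).

For (b), let $Y$ be the subsort. By corollary~\ref{slim}(a), $\pi^{-1}Y$ comes from a subsort $Y'$ over $s\res(\alpha+1)$. By lemma~\ref{gen}(b), $Y'$ is a union of fibres of $\pi$. By (a), its image under $\pi$, formed with $\exists$, restricts to $Y$.
\epf

\subsection{The interpretation of ZF}

For a sort $F$ let $\mathcal P_\gamma F(c)$ be the set of subsorts of $F$ over $c\res\gamma$ in $\C_\gamma$. This is a sort by lemma~\ref{gen}(b). Define sorts of {\it names} by recursion:
$$\Nm_\rho=\bigsqcup_{\xi<\rho}\mathcal P_{\alpha_\xi+1}\Nm_\xi ,$$
where $\alpha_\xi\ge\xi$ is the least bound that the proof of lemma~\ref{cover} gives for $\Nm_\xi$. Let $\Nm$ be their union. At $c$, write $x\eps y$ if the name $x$ belongs to the subsort $y$.

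As in forcing, define subsorts $\approx$ and $\in$ by recursion on rank. We put $x\approx y$ if each $x'\eps x$ is $\approx$ to some $y'\eps y$ and conversely. We put $x\in y$ if $x\approx y'$ for some $y'\eps y$. Using Boolean operations and $\exists$, each formula of set theory then defines a subsort of a power of $\Nm$.

Now step outside the countable model $V$. By lemma~\ref{gen}(a) there is a chain $b_0\to b_1\to\cdots$ in $\C$ with the following property. For each $n$, every nonempty $b_n$-definable class of extensions of $b_n$ has a member through which some $b_n\to b_m$ factors.

For a sort or subsort $F$ over some $b_n$, let $F_\infty$ be its direct limit along the chain. The operation $F\mapsto F_\infty$ preserves Boolean operations by invariance, and preserves $\exists$ by the choice of the chain. Put
$$N=\Nm_\infty/{\approx}.$$
Then a formula holds in $N$ exactly when its parameters lie in the corresponding subsort. Induction on rank is available even if $V$ is ill-founded, because a nonempty subsort of counterexamples has a least rank in $V$. In particular, the usual induction shows that $\approx$ is a congruence.

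By lemma~\ref{cover}(b), and since each $g_\alpha$ maps into some $b_m$, we have:
\begin{quote}
$(**)$ For every subsort $Y$ of $\Nm_\rho$ over some $b_n$, there is a name in $(\Nm_{\rho+1})_\infty$ whose $\varepsilon$-members are exactly the elements of $Y_\infty$.
\end{quote}

\begin{lemma}\label{bound}
Let $Y$ be a subsort of $X_\alpha\times\Nm$ over a support $s$ of height $>\alpha$. There are $\rho,\gamma$ with the following property. For each $x\in\exists Y(c)$ there are an extension $w\in\C_\gamma$ of $s$ and a pair $(x_w,t)\in Y(w)$ with $t\in\Nm_\rho(w)$, such that $x=x_w$ in a common extension of $c$ and $w$.
\end{lemma}
\pf
The $\alpha$-states of $s$ form a set. Choose $\rho,\gamma$ so that, for each state $(b,T)$, every $x\in\exists Y(s[b,T])$ has a witness in $\Nm_\rho$ in an extension of $s[b,T]$ in $\C_\gamma$. Then use lemma~\ref{lift} and lemma~\ref{gen}(a).
\epf

\begin{theorem}\label{zf}
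$N$ is a model of {\rm ZF} with the same ordinals as $M$, and $V_\theta^N=V_\theta^M$.
\end{theorem}
\pf
Extensionality holds by the definition of $\approx$, and Foundation by induction on rank. By $(**)$, the elements of $N$ with a name in $\Nm_\rho$ form a set, and each definable subset of this set has a name in $\Nm_{\rho+1}$. This gives Separation, Pairing, Union and Power Set. For Collection, cover the names of the elements of the given set by $X_\alpha$, using lemma~\ref{cover}(a), and apply lemma~\ref{bound}.

Each $x$ that is an ordinal or an element of $A$ has a name $\check x$ over the initial object, whose $\varepsilon$-members are the $\check y$ for $y\in x$. The assignment $x\mapsto\check x$ preserves and reflects equality and membership. This gives Infinity. It also gives all ordinals of $N$, since a name in $\Nm_\rho$ denotes a set of rank less than $\rho$.

Finally we show $V_\xi^N=V_\xi^M$ by induction on $\xi\le\theta$. Let $\xi<\theta$, and let $y$ be a name over $b_n$ for a subset of $V_\xi^M$. By invariance, each statement $\check x\in y$ is decided at $b_n$. The set of those $x\in V^M_\xi$ for which it holds is $b_n$-definable, and so belongs to $M$ by (G3). The converse inclusion follows from (G1), and limit stages are clear.
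\epf

\subsection{The presentation axiom is valid in the model}

\begin{lemma}\label{pure}
For every $\alpha$ there is a map $j_\alpha$ from $X_\alpha$ to some $\Nm_\rho$, over the initial object, such that $j_\alpha(x)\approx j_\alpha(x')$ implies $x=x'$.
\end{lemma}
\pf
We define $j_\alpha$ by recursion in $V$. A token $z$ of level $0$ is a subset of $A$, and we put $j_0(z)=\check z$.

Let $\alpha>0$. By $(**)$, the pairs $\langle\check\beta,j_\beta(x)\rangle$ with $\beta<\alpha$ and $x\in X_\beta$ form a set $U$. Let $a$ be a token of level $\alpha$ with line $(\ell_\beta)_\beta$. Say that $y\subseteq U$ {\it matches} $a$ if eventually, for all $x\in X_\beta$,
$$\langle\check\beta,j_\beta(x)\rangle\in y\quad\mbox{iff}\quad\mbox{the cell $\ell_\beta(x)$ has value $1$}.$$
This is an invariant relation, defined on a fixed $\C_\gamma$. Let $j_\alpha(a)$ be the subsort of names matching $a$, in a $\Nm_\xi$ with $\xi\ge\gamma$ large enough to name all subsets of $U$. By $(**)$, some set matches $a$. So it suffices to show that no set matches two distinct tokens $a,a'\in X_\alpha(c)$.

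By (B2), their families of coins $\ell_\beta,\ell'_\beta$ are eventually disjoint. At any such level take a token $x\notin I^c_\beta$ by lemma~\ref{fresh}. The cells $\ell_\beta(x)$ and $\ell'_\beta(x)$ are distinct and lie outside the domain of $T_c$. Giving them the values $0$ and $1$ yields a sound partial table. Complete it and apply lemma~\ref{lift}. Thus at each of these levels the two lines disagree at some token.
\epf

By $(**)$ we may now regard each $X_\alpha$ as a set of $N$. Likewise, a map from a subsort of $X_\alpha$ to $\Nm_\rho$, over some $b_n$, is a function in $N$.

\begin{theorem}\label{pax}
In $N$ each $X_\alpha$ is projective, and every set is the image of a subset of some $X_\alpha$. Hence $N$ satisfies {\rm PAx}.
\end{theorem}
\pf
Let a family $(y_x)_{x\in X_\alpha}$ of nonempty sets be named over $s=b_n$, which we regard as having height $>\alpha$. Apply lemma~\ref{bound} to the subsort $Y$ of pairs $(x,t)$ with $t\in y_x$. Increase $\gamma$ so that $\Nm_\rho$ is defined on $\C_\gamma$.

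The triples $(w,x_w,t)$ with $w\in\C_\gamma$, $t\in\Nm_\rho(w)$ and $(x_w,t)\in Y(w)$ form a problem over $s$, with $D_0=X_\alpha$ and the other $D_n$ empty. Over a solution, the map $x\mapsto\sigma_{0,x}(t)$ is a choice function. So the extensions of $s$ that carry a choice function form a nonempty $s$-definable class, and the chain passes through one of them. Hence $X_\alpha$ is projective.

The second claim is lemma~\ref{cover}(a) applied to the sorts $\Nm_\rho$. Subsets of projective sets are projective, and so PAx follows.
\epf

Theorems~\ref{zf} and~\ref{pax} prove theorem~\ref{main}.

\subsection{What does the presentation axiom add?}

\begin{cor}\label{cons}
{\rm ZF+PAx} and {\rm ZF+DC} prove the same local sentences.
\end{cor}
\pf
PAx implies DC. Conversely, suppose that ZF+DC does not prove $\forall\alpha\,(V_\alpha\models\varphi)$. Take a countable model of ZF+DC in which some $V_\theta$ satisfies $\neg\varphi$, and apply theorem~\ref{main}.
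\epf

\begin{cor}
\begin{list}{-}{}
\item If {\rm ZF} is consistent, so is {\rm ZF+PAx} with ``every set of reals has the Baire property''.
\item If {\rm ZFC} with an inaccessible cardinal is consistent, so is {\rm ZF+PAx} with ``every set of reals is Lebesgue measurable and has the perfect set property''.
\item If {\rm ZF} with the axiom of determinacy is consistent, so is {\rm ZF+PAx} with the axiom of determinacy.
\end{list}
\end{cor}
\pf
With DC in place of PAx, these are the theorems of Shelah \cite{she}, Solovay \cite{sol} and Kechris \cite{kec}. The added statements concern only $V_{\omega+\omega}$.
\epf

In particular, PAx does not yield a free ultrafilter on $\omega$, nor a choice function for every family of pairs, since each of these gives a set of reals without the Baire property.

\begin{remark}\rm
The restriction to local sentences in corollary~\ref{cons} cannot be dropped, because PAx itself does not follow from ZF+DC, by the theorem of Blass quoted in the introduction.
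\end{remark}

\begin{remark}\rm
Under the set-theoretic reading of the extensional level in \cite{mai09}, a closed proposition becomes a statement about $V_{\omega+\omega}$. So a classical reader who accepts projective covers is committed to the same such propositions as one who accepts only dependent choice.
\end{remark}

\section{Future work}

Our result concerns classical set theory, and its proof is impredicative. It does not describe the internal language of the quotient model as a dependent type theory, which is what \cite{mai09} asks for. It would be interesting to find an analogue of corollary~\ref{cons} for Aczel's CZF.

The model $N$ contains a prescribed $V_\theta^M$, but it need not contain all of $M$. We do not know whether every countable model of ZF+DC has an extension with the same ordinals and the same reals that satisfies PAx.

\begin{thebibliography}{Mon73}

\bibitem[Acz78]{acz78}
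P.~Aczel.
\newblock The type theoretic interpretation of constructive set theory.
\newblock In {\em Logic Colloquium '77}, pages 55--66. North-Holland, 1978.

\bibitem[Bla79]{blass}
A.~Blass.
\newblock Injectivity, projectivity, and the axiom of choice.
\newblock {\em Trans. Amer. Math. Soc.}, 255:31--59, 1979.

\bibitem[Car04]{car}
J.~Carlstr\"om.
\newblock EM + Ext$_-$ + AC$_{\rm int}$ is equivalent to AC$_{\rm ext}$.
\newblock {\em Mathematical Logic Quarterly}, 50(3):236--240, 2004.

\bibitem[Fou80]{fou}
M.~P. Fourman.
\newblock Sheaf models for set theory.
\newblock {\em J. Pure Appl. Algebra}, 19:91--101, 1980.

\bibitem[Kar20]{kar}
A.~Karagila.
\newblock The Morris model.
\newblock {\em Proc. Amer. Math. Soc.}, 148:1311--1323, 2020.

\bibitem[Kec84]{kec}
A.~S. Kechris.
\newblock The axiom of determinacy implies dependent choices in $L(\mathbb R)$.
\newblock {\em J. Symbolic Logic}, 49:161--173, 1984.

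\bibitem[Kri12]{kri}
J.-L. Krivine.
\newblock Realizability algebras II: new models of ZF + DC.
\newblock {\em Logical Methods in Computer Science}, 8(1), 2012.

\bibitem[LZ20]{lz}
P.~Larson and J.~Zapletal.
\newblock {\em Geometric Set Theory}.
\newblock American Mathematical Society, 2020.

\bibitem[Mai09]{mai09}
M.~E. Maietti.
\newblock A minimalist two-level foundation for constructive mathematics.
\newblock {\em Annals of Pure and Applied Logic}, 160(3):319--354, 2009.

\bibitem[ML06]{ml06}
P.~Martin-L\"of.
\newblock 100 years of Zermelo's axiom of choice: what was the problem with it?
\newblock {\em The Computer Journal}, 49(3), 2006.

\bibitem[Mon73]{mon}
G.~P. Monro.
\newblock Models of ZF with the same sets of sets of ordinals.
\newblock {\em Fundamenta Mathematicae}, 80:105--110, 1973.

\bibitem[Pin77]{pin}
D.~Pincus.
\newblock Adding dependent choice.
\newblock {\em Annals of Mathematical Logic}, 11:105--145, 1977.

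\bibitem[Rat06]{rat}
M.~Rathjen.
\newblock Choice principles in constructive and classical set theories.
\newblock In {\em Logic Colloquium '02}, volume~27 of {\em Lecture Notes in Logic}, pages 299--326, 2006.

\bibitem[She84]{she}
S.~Shelah.
\newblock Can you take Solovay's inaccessible away?
\newblock {\em Israel J. Math.}, 48:1--47, 1984.

\bibitem[Sol70]{sol}
R.~M. Solovay.
\newblock A model of set-theory in which every set of reals is Lebesgue measurable.
\newblock {\em Annals of Mathematics}, 92:1--56, 1970.

\end{thebibliography}

\section{Appendix: The construction of the ground model}\label{app}

Here we prove proposition~\ref{prep}.

\medskip
{\bf The forcing.}
In $M$ let $\beta=\theta+\omega_1$ and $B=V_\beta$. By DC, $\omega_1$ is regular, and so $B$ is closed under countable sequences. Work in $M_0=L(B)$, where every set is ordinal definable from an element of $B$. Let $H$ be the HOD of $M_0$. Let $\kappa>\beta$ be a regular cardinal of $H$ above the Hartogs number $\chi$ of $\mathcal P(B)$.

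Every function from $B$ to $\kappa$ is bounded. Indeed, it is a section of an ordinal definable function from $B\times B$ to $\kappa$, whose range is in $H$ and has order type less than $\chi$. In particular $\kappa$ has uncountable cofinality. Consider the following posets, ordered by extension:
\begin{list}{-}{}
\item $\mathbb P$: the partial functions $\kappa\times\kappa\to2$ in $H$ with bounded domain;
\item $\mathbb Q$: the partial functions $\omega_1\times\kappa\to2$ in $M_0$ whose domain is bounded in both coordinates;
\item $\mathbb S$: the functions from countable ordinals to $B$.
\end{list}
Let $V=M_0[G\times G'\times G'']$ be a generic extension by their product. Put
$$y_i=\{j: G(i,j)=1\},\qquad\qquad z_k=\{y_i: G'(k,i)=1\},$$
$$A=B\cup\kappa\cup\{y_i:i<\kappa\},\qquad\qquad Z=\{z_k:k<\omega_1\}.$$
By genericity the $y_i$ are distinct, and so are the $z_k$. Since $G''$ well-orders $B$, the model $V$ satisfies ZFC.

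\medskip
{\bf The poset $\mathbb P$ adds no functions from $B$ to $M_0$.}
It suffices to show that, for a family $(O_u)_{u\in B}$ of dense open sets, the intersection is dense. By absorbing its parameter into the index, we may assume that the family is ordinal definable.

Starting from any condition, build a descending sequence $(p_\xi)$. At successors take the least extension that strictly shrinks the set $\{u:p_\xi\notin O_u\}$, as long as this set is nonempty. At limits take unions. These are conditions, because the sequence lies in $H$. The process stops before stage $\chi$, at a condition in every $O_u$.

\medskip
{\bf Proof of (G1) and (G2).}
In $M_0[G]$ every set is ordinal definable from $G$ and an element of $B$. By choosing least ordinals, DC reduces there to DC for trees on $B$. Such trees lie in $M$, and their branches in $M$ lie in $B$. So $M_0[G]$ satisfies DC.

The poset $\mathbb Q\times\mathbb S$ is countably closed in $M_0[G]$. Hence every $\omega$-sequence of elements of $M_0$ that lies in $V$ lies in $M_0$. So $\omega_1$ is preserved, and (G1) follows. Since $B$ is the set of elements of $A$ of rank less than $\beta$, every element of $L(B)$ is $\emptyset$-definable in $V$. This gives (G2).

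\medskip
{\bf Symmetries.}
Permutations of $\kappa$ in $H$ act on the first coordinate of $\mathbb P$ and, simultaneously, on the second coordinate of $\mathbb Q$. Permutations of $\omega_1$ in $M_0$ act on the first coordinate of $\mathbb Q$. The poset $\mathbb S$ is weakly homogeneous. All these automorphisms fix the canonical names of $A$ and $Z$.

A parameter $p\in\Par(Z)$ is described by an $\omega$-sequence in $M_0$ of indices and of elements of $B\cup\kappa$. Its canonical name is fixed by every permutation that fixes these indices.

\medskip
{\bf Proof of (G3).}
Let $x\subseteq V_\theta^M$ be definable from $p$, and let $\eta<\kappa$ and $\gamma<\omega_1$ bound the indices of $p$. The {\it core} of a condition is its $\mathbb P$-part on $\eta\times\kappa$ together with its $\mathbb Q$-part on $\gamma\times\eta$.

Two conditions with compatible cores can be made compatible by an automorphism fixing the name of $p$. To do so, exchange intervals above $\eta$ and above $\gamma$, and use the homogeneity of $\mathbb S$. Hence membership in $x$ is decided by cores, and $x$ belongs to $M_0[G][G'\res(\gamma\times\eta)]$. By density, $G'\res(\gamma\times\eta)$ is itself a condition. So $x\in M_0[G]$, and therefore $x\in M_0\subseteq M$.

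\medskip
{\bf Proof of (G4).}
Let $\mathcal X$ be the given set, defined from $p\in\Par(I)$, and let $K\in\mathcal X$. The index sets $J_I,J_C,J_K\subseteq\omega_1$ of $I,C,K$ are countable sets of $M_0$. Take a condition $q$ in the generic filter that forces $\dot K\in\dot{\mathcal X}$, and let $q'$ be any stronger condition.

Choose a permutation $\pi$ of $\omega_1$ that fixes $J_I$ pointwise, and moves all other elements of $J_K$ and all other $\mathbb Q$-rows of $q$ away from $J_C$ and from the $\mathbb Q$-rows of $q'$. Then $\pi q$ is compatible with $q'$, and it forces $\pi\dot K\in\dot{\mathcal X}$ and $\pi\dot K\cap\dot C\subseteq\dot I$. By density, $\mathcal X$ has a member as required.
\epf

\end{document}
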